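\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\Var}{{\rm Var}\,}
\newcommand{\lin}{{\rm lin}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\begin{document}

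\title{Nonlinear Diffraction of Planar Jumps and Internal Layers\\ for Strongly Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be any $k\times k$ homogeneous strongly hyperbolic system with constant coefficients, and let $F(u)=O(|u|^2)$ be an entire function of $u,\overline u$. Consider $Lu=\eps F(u)+f$ with data and sources of amplitude one that jump across a hyperplane, or have a transition layer of width $\eps$ there. We prove that $u$ exists and is bounded, uniformly in $\eps$, for times of order $1/\eps$. On these times we describe $u$ with an error that tends to zero in sup norm. Nothing is assumed about the characteristic variety. The wave consists of nested layers with widths among $\eps,\eps^{1/2},\dots,\eps^{1/(k-1)},1$, governed by nonlinear paraxial equations. Existence, boundedness, and the description hold for as long as those equations have solutions.
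\end{abstract}

\section{Introduction}

The space variables are $(x,y)\in\RR\times\RR^n$, $n\ge1$, with dual variables $(\xi,\eta)$. Given complex $k\times k$ matrices $A,B_1,\dots,B_n$, $k\ge2$, set
$$
L:=\partial_t+A\,\partial_x+\sum_j B_j\,\partial_{y_j},\qquad
B(\eta):=\sum_j\eta_jB_j,\qquad H(\xi,\eta):=\xi A+B(\eta).
$$

\begin{hypothesis}\label{hyp:L}
$L$ is {\bf strongly hyperbolic}: $M:=\sup_{\xi,\eta}\|e^{iH(\xi,\eta)}\|<\infty$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:F}
$F(u)=\sum_{|\alpha|\ge2}a_\alpha\,(u,\overline u)^\alpha$ with $a_\alpha\in\CC^k$ and $\sum|a_\alpha|\rho^{|\alpha|}<\infty$ for every $\rho$.
\end{hypothesis}

For $0<\eps\le1$ and times $t\sim1/\eps$ we study
\begin{equation}\label{eq:IVP}
Lu=\eps F(u)+f,\qquad u|_{t=0}=g,
\end{equation}
when $f$ and $g$ jump across $\{x=0\}$, or make a transition there in a layer of width $\eps$.

For times of order one, jumps are treated by Courant and Lax \cite{CL}, Rauch and Reed \cite{RR}, and M\'etivier \cite{Me}. Internal layers are treated by Gu\`es and Rauch \cite{GR}. At times $1/\eps$, structures of width $\eps$ diffract, and the factor $\eps$ in \eqref{eq:IVP} makes the nonlinearity act on the same scale. This regime is understood for wave trains \cite{DJMR} and for short pulses \cite{AR,BL}. Those results use Sobolev or Wiener algebra norms of profiles, which are propagated by $L$ and dominate the sup norm. A layer has different limits on its two sides, so its Fourier transform behaves like $1/\xi$ for $1\ll|\xi|\ll1/\eps$. Its Wiener norm grows like $|\ln\eps|$, and that of a jump is infinite. The sup norm itself is in general not propagated \cite{Br}.

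Rauch \cite{Ra} reports that his long effort with Gu\`es to describe the diffraction of internal layers required a uniform bound for a linear solution with a planar jump. He proves that bound when the characteristic variety is smooth at the conormal of the plane, with Hessian of maximal rank or identically zero. He conjectures that the rank condition is superfluous, and leaves the diffraction problem open. We know of no later treatment. Here that problem is solved at leading order for the nonlinear equation \eqref{eq:IVP} and every strongly hyperbolic $L$.

A hat denotes the Fourier transform in $y$ only, normalized by $u=\int e^{iy\cdot\eta}\,\widehat u\,d\eta$. With ${\rm Var}$ the total variation in $x$, define
$$
\|g\|_\cD:=\sup_\eta\ \langle\eta\rangle^{n+1}\Big(\|\widehat g(\cdot,\eta)\|_{L^2(\RR)}+\Var\widehat g(\cdot,\eta)\Big).
$$
This norm allows any number of parallel jumps and layers, of any widths.

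\begin{theorem}\label{thm:bound}
Assume Hypotheses \ref{hyp:L} and \ref{hyp:F}. For each $\rho_0$ there are $T_0>0$ and $C$, depending only on $k,n,M,F,\rho_0$, with the following property. If $0<\eps\le1$ and
$\|g\|_\cD+\int_0^\infty\|f(t)\|_\cD\,dt\le\rho_0$,
then \eqref{eq:IVP} has a unique bounded solution $u\in C([0,T_0/\eps];L^2)$, and
$$
\|u\|_{L^\infty([0,T_0/\eps]\times\RR^{1+n})}\le C.
$$
\end{theorem}

\begin{corollary}\label{cor:small}
Assume Hypothesis \ref{hyp:L}. Let $\Phi(w)=O(|w|^p)$, $p\ge2$, be real analytic near $0$, and let $\|g\|_\cD<\infty$. There are $T_0>0$ and $C$ so that for small $\delta>0$ the solution of $Lw=\Phi(w)$, $w(0)=\delta g$, exists and satisfies $|w|\le C\delta$ for $0\le t\le T_0\,\delta^{1-p}$.
\end{corollary}

\begin{example}\rm
The time scale is optimal. Consider
$(\partial_t+\partial_x)u_1+\partial_yu_2=\eps u_1^2$, $(\partial_t-\partial_x)u_2+\partial_yu_1=0$,
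with $g=(a\,{\bf 1}_{x<0},0)$, $a\in C_0^\infty(\RR^2)$, $a(0,0)=1$. The solution vanishes for $x>t$. The trace $J$ of $u_1$ on the left of $\{x=t\}$ obeys the transport law $\partial_tJ=\eps J^2$, so boundedness is lost by time $1/\eps$.
\end{example}

We turn to the description of the solution.

\begin{hypothesis}\label{hyp:data}
The data are
$$
g^\eps=g_0(x,y)+g_1(x/\eps,y)+o(1),\qquad f^\eps=f_0(t,x,y)+f_1(t,x/\eps,y)+o(1),
$$
with errors measured in the norms of Theorem \ref{thm:bound}. On each side of $\{x=0\}$ the $g_i$ and $f_i$ are smooth, with all derivatives bounded and rapidly decreasing. The $f_i$ are supported in $0\le t\le t_0$.
\end{hypothesis}

Pure jumps have $g_1=f_1=0$, and short pulses have $g_0=f_0=0$. For an internal layer such as $a(x,y)\tanh(x/\eps)$, the jumps of $g_0$ and $g_1$ cancel.

Write $\eta=r\omega$ with $r>0$, $|\omega|=1$. The eigenvalues $l_j(\sigma)$ and spectral projectors $p_j(\sigma)$ of $A+\sigma B(\omega)$ can be chosen real analytic in $\sigma\in\RR$, with the $l_j$ distinct as functions. This and the other algebraic facts used in this section are proved in Appendix \ref{sec:app}. For $\xi\ne0$ the eigenvalues and projectors of $H$ are
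$\lambda_j:=\xi\,l_j(r/\xi)$ and $\pi_j:=p_j(r/\xi)$. As $|\xi|\to\infty$ with $\eta$ fixed,
\begin{equation}\label{eq:branch}
\lambda_j=c_j\,\xi+b_j+q_j\,\xi^{-m_j}+O(|\xi|^{-m_j-1}),\qquad \pi_j\to\pi_j^\infty:=p_j(0).
\end{equation}
Here $c_j,b_j,q_j,m_j,\pi_j^\infty$ depend on $\eta$. Either $q_j\ne0$ and $1\le m_j\le k-1$, or $\lambda_j\equiv c_j\xi+b_j$. In the second case the branch is called {\bf flat}, and we put $m_j:=k$, $q_j:=0$.

\begin{definition}\label{def:rays}
The pairs $(c_j,b_j)$ are the {\bf carriers} at $\eta$. A vector $\bfv=(c,v)\in\RR\times\RR^n$ is a {\bf ray velocity} if $(c,v\cdot\eta)$ is a carrier for a set of $\eta$ of positive measure. The set $\cV$ of ray velocities has at most $k$ elements. Given $\bfv\in\cV$, sum over the $j$ with $(c_j,b_j)=(c,v\cdot\eta)$ to define
$$
\Pi_m(\eta):=\sum_{m_j\ge m}\pi_j^\infty,\quad Q_m(\eta):=\sum_{m_j=m}q_j\pi_j^\infty\quad(1\le m<k),\qquad
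\Pi_k(\xi,\eta):=\sum_{m_j=k}\pi_j,\quad Q_k:=0.
$$
\end{definition}

\begin{definition}\label{def:profile}
A {\bf profile} is a list $V=(V_1,\dots,V_k)$ of functions of $z\in\RR$, continuous for $z\ne0$, having limits at $0\pm$ and $\pm\infty$, and satisfying the matching conditions
\begin{equation}\label{eq:match}
V_m(\pm\infty)=V_{m+1}(0\pm)\quad(m<k),\qquad V_k(\pm\infty)=0.
\end{equation}
Profiles form a separable Banach space $\cP$ with norm $\|V\|:=\max_m\sup|V_m|$. Products and $F$ act on each $V_m$ separately. With widths $\ell_m:=\eps^{1/m}$ for $m<k$ and $\ell_k:=1$, the {\bf composite} of $V$ is
$$
\cC^\eps V(x):=\sum_{m=1}^k\big(V_m(x/\ell_m)-V_m(\pm\infty)\big)\qquad{\rm for}\ \pm x>0.
$$
\end{definition}

For $\bfv=(c,v)\in\cV$, integrate the source along rays to get
\begin{equation}\label{eq:gv}
g_0^\bfv:=g_0+\int f_0(s,x+cs,y+vs)\,ds,\qquad
g_1^\bfv:=g_1+{\bf 1}_{c=0}\int f_1(s,z,y+vs)\,ds.
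\end{equation}
Define a profile $G$ depending on $y$ by $G_k:=g_0^\bfv$ and, for $\pm z>0$, $G_1:=g_0^\bfv(0\pm,y)+g_1^\bfv$ and $G_m:=g_0^\bfv(0\pm,y)$ when $1<m<k$. Its composite is $g_0^\bfv(x,y)+g_1^\bfv(x/\eps,y)$.

With $T=\eps t$ and $D=i^{-1}\partial$, the {\bf profile system} for $V=V^\bfv(T,z,y)$ consists of \eqref{eq:match} and
\begin{equation}\label{eq:profile}
\partial_TV_m+i\,Q_m(D_y)\,D_z^{-m}\,V_m=\Pi_m(D)\,F(V_m),\qquad V_m|_{T=0}=\Pi_m(D)\,G_m,\qquad 1\le m\le k.
\end{equation}
Equations \eqref{eq:profile} are imposed only at nonzero frequencies in $z$. The part independent of $z$ is determined by \eqref{eq:match}, so the system is solved from the widest layer inward. To be precise, introduce the dilation invariant seminorm
$$
[h]:=\sup_{a\ne0}\ |a|^{-1/2}\,\|h(\cdot+a)-h\|_{L^2(\RR)},
$$
and the dyadic frequency cutoffs $P_N$ in $z$ from Section \ref{sec:oneD}. A {\bf solution on} $[0,T_0]$ is a $V$ such that $\widehat V(T,\cdot,\eta)$ is measurable with values in $\cP$,
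\begin{equation}\label{eq:class}
\int\mathop{\rm ess\,sup}_{0\le T\le T_0}\Big(\|\widehat V(T,\cdot,\eta)\|+\max_m\,[\widehat V_m(T,\cdot,\eta)]\Big)\,d\eta<\infty,
\end{equation}
and, with $E_m(T):=e^{-iTQ_m(\eta)D_z^{-m}}\,\Pi_m$, for all $m,N$ and almost all $T,\eta$,
\begin{equation}\label{eq:mild}
P_N\widehat V_m(T)=E_m(T)P_N\widehat G_m+\int_0^TE_m(T-T')\,P_N\widehat{F(V_m)}(T')\,dT'.
\end{equation}

\begin{theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:L}, \ref{hyp:F} and \ref{hyp:data}.

{\bf i.} For each $\bfv\in\cV$ the profile system has a solution $V^\bfv$ on some interval $[0,T_0]$, $T_0>0$, and at most one on any such interval. Let $T^*\le\infty$ be the supremum of the $T_0$ for which all these systems have solutions.

{\bf ii.} Let $0<T_1<T_0<T^*$. For small $\eps$ the solution $u^\eps$ of \eqref{eq:IVP} exists on $0\le t\le T_0/\eps$ and is bounded there uniformly in $\eps$. As $\eps\to0$,
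\begin{equation}\label{eq:main}
\Big\|\,u^\eps(t,x,y)-\sum_{\bfv=(c,v)\in\cV}(\cC^\eps V^\bfv)(\eps t,\,x-ct,\,y-vt)\Big\|_{L^\infty(\{T_1\le\eps t\le T_0\})}\longrightarrow0.
\end{equation}
For $\eps t\le T_1$, $u^\eps$ differs from the solution with $F=0$ by $O(T_1^{1/4})$ in sup norm, uniformly in $\eps$.
\end{theorem}

\begin{example}\rm
Suppose that the eigenvalue $c$ of $A$ lies on a single analytic sheet
$\lambda=c\xi+v\cdot\eta+q(\eta)/\xi+\cdots$. Let the quadratic form $q$ be nonzero, of any rank and signature. Then $V_m=0$ for $m\ge2$, and the contribution of this sheet to \eqref{eq:main} is $V_1(\eps t,(x-ct)/\eps,y-vt)$. With $\Pi$ the spectral projector of $A$ at $c$,
$$
\partial_z\partial_TV_1+q(\partial_y)V_1=\partial_z\,\Pi F(V_1),\qquad V_1(T,\pm\infty,y)=0.
$$
This is the short pulse equation of \cite{AR}, now with step-like data. The plateaus on the two sides of the step are absent for every $T>0$. For instance, if $F$, $f$ and $g_1$ vanish, $g_0$ has jump $h(y)$, and $q(\eta)>0$, then
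$\widehat V_1=-J_0\big(2\sqrt{Tq(\eta)|z|}\big)\,{\bf 1}_{z<0}\,\Pi\widehat h(\eta)$, with $J_0$ the Bessel function.
\end{example}

\begin{example}\rm
Intermediate widths do occur. For $n=1$ and
$$
A={\rm diag}(0,1,-1),\qquad B_1=\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix},
$$
the characteristic polynomial is $\lambda((\lambda-\eta)^2-\xi^2)-2\eta^2(\lambda-\eta)$. One branch is $\lambda=2\eta^3/\xi^2+\cdots$. A layer of width $\eps$ on this branch becomes surrounded by a diffracted wave of amplitude one and width $\sqrt\eps$.
\end{example}

\begin{remark}\rm
Eigenvalue crossings are included. Carriers with nonlinear $b_j(\eta)$, as in conical refraction, spread in $y$ and do not appear in \eqref{eq:main}. Tangent sheets share a ray velocity. Then $Q_m$ need not be scalar, and diffraction can take place in several coupled layers.
\end{remark}

\begin{remark}\rm
Theorem \ref{thm:main} gives the leading term, without a rate. Our proofs use the power series of $F$, and do not cover merely smooth $F$ or quasilinear systems.
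\end{remark}

The proofs begin with a Fourier transform in $y$, which produces systems in one space dimension. For those, Section \ref{sec:oneD} bounds the sup norm by the initial variation. This gives the linear bound conjectured in \cite{Ra}, but it cannot be iterated, since it does not control the variation of the solution. We work instead in the algebra of bounded functions with $[h]<\infty$, and show that the evolution is bounded there {\it on average in time}. Section \ref{sec:bilinear} removes the time average when the source is a product. Products are integrable in $y$, and by homogeneity the frequencies that disperse in $x$ also disperse in $y$. Theorem \ref{thm:bound} follows in Section \ref{sec:exist}. Section \ref{sec:layers} shows that Picard iteration preserves the nested structure, and Section \ref{sec:end} proves Theorem \ref{thm:main}.

Several tools are borrowed. Van der Corput's Lemma is applied at fixed transverse frequency in \cite{Ra}. Cutting the frequency axis into ranges where a phase behaves like a monomial is familiar from oscillatory singular integrals, see \cite{SW,FW}. Passing to the limit in Picard iterates is a method of Joly, M\'etivier and Rauch \cite{JMR}. Infrared cutoffs are used in \cite{AR}. The observation that resonances on null sets are harmless for continuous spectra is due to Lannes \cite{La}, see also \cite{BL}.

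\section{Sup norm estimates in one space dimension}\label{sec:oneD}

The letters $N,K$ denote integer powers of $2$. A tilde denotes the Fourier transform in all space variables. Fix an even $\varphi\in C_0^\infty(]-2,2[)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Set $P_{\le N}:=\varphi(D_x/N)$ and $P_N:=P_{\le N}-P_{\le N/2}$. Write $|\xi|\sim N$ for $N/2\le|\xi|\le2N$. Since $h-P_{\le N}h$ is an average of differences of $h$,
\begin{equation}\label{eq:LP}
\|P_Nh\|_{2}+\|h-P_{\le N}h\|_{2}\lesssim N^{-1/2}[h],\qquad \int_{|\xi|\sim N}|\widetilde h|\,d\xi\lesssim[h].
\end{equation}
Put $|h|_*:=\|h\|_2+[h]$. A Fourier multiplier bounded by $M$ increases $\|h\|_2$ and $[h]$ by at most the factor $M$. Also,
\begin{equation}\label{eq:tame}
|h_1h_2|_*\le\|h_1\|_\infty|h_2|_*+|h_1|_*\|h_2\|_\infty ,
\end{equation}
and likewise for $[\,\cdot\,]$. Thus $\|h\|_\cB:=\|h\|_\infty+|h|_*$ defines a Banach algebra $\cB$. For $h\in L^2$ one has $\|h\|_\infty+[h]\le2\,\Var h$. Measurability and integrals of $\cB$ valued functions are understood in $L^2$. The norm of $\cB$ is lower semicontinuous on $L^2$, so Minkowski's inequality applies.

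Van der Corput's Lemma (\cite{St}, Chapter VIII, \S1) states that if $\phi$ is real and $|\phi^{(d)}|\ge R$ on an interval, with $d\ge2$, then on that interval
$|\int e^{i\phi}a|\le C_d\,R^{-1/d}(\|a\|_\infty+\Var a)$.

\begin{definition}
A {\bf stable pencil} is an affine $k\times k$ matrix function $H(\xi)$ such that $\|e^{itH(\xi)}\|\le M$ for all real $t,\xi$.
\end{definition}

For every $\tau>0$ and $\eta$, the pencil $\tau H(\cdot,\eta)$ is stable with the same $M$. In this section {\it constants depend only on $k$ and $M$}. The next result is proved in Appendix \ref{sec:app}. In this section and the next, eigenvalues are numbered separately on each annulus.

\begin{proposition}\label{prop:annuli}
For a stable pencil there are at most $C$ disjoint annuli $\{a<|\xi|<b\}\subset\CC$, $0\le a<b\le\infty$, such that all but at most $C$ values of $N$ lie in one of the {\bf blocks} $16a\le N\le b/16$. On each annulus there are holomorphic functions $\lambda_j,\pi_j$, with $\|\pi_j\|\le C$, which for real $\xi$ are the eigenvalues and spectral projectors. Throughout the annulus each $j$ satisfies one of the conditions

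{\bf (T)} \ $|\xi^2\lambda_j''|\le C$,

{\bf (D)} \ $C^{-1}\gamma|\xi|^\nu\le|\xi^2\lambda_j''|\le C\gamma|\xi|^\nu$, where $\gamma|\xi|^\nu\ge1$ and $\nu$ is an integer, $1\le|\nu|\le C$.
\end{proposition}

The letters stand for transport and dispersion. Let $\Delta$ be the set of pairs $(N,j)$ with $N$ in a block and $j$ of type (D) there. For these define $R_{N,j}:=\gamma N^\nu\ge1$. Since $\nu\ne0$, summing geometric series gives
\begin{equation}\label{eq:geom}
\sum_\Delta R_{N,j}^{-\delta}\le C(\delta)\qquad{\rm for\ all}\ \delta>0.
\end{equation}

\begin{lemma}\label{lem:transport}
For a stable pencil, $h\in\cB$, $t\in\RR$, and $1\le\mu\le2$,
$$
\Big\|e^{-it\mu H(D/\mu)}h-\sum_\Delta e^{-it\mu\lambda_j(D/\mu)}\pi_j(D/\mu)P_Nh\Big\|_\infty\le C(1+|t|)\big(\|h\|_\infty+[h]\big).
$$
\end{lemma}

{\bf Proof.} Expand $h=\sum P_Nh$ in $L^2$. By \eqref{eq:LP} each $N$ outside the blocks contributes at most $C[h]$. There remain the blocks and indices of type (T).

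If $|\psi|\le1$ is holomorphic on the annulus, its Laurent coefficients satisfy $|\psi_i|\le b^{-i}$ and $|\psi_{-i}|\le a^i$ for $i\ge1$. Hence
\begin{equation}\label{eq:laurent}
|\psi(\xi)-\psi_0|\le2\big(a/|\xi|+|\xi|/b\big)\qquad{\rm for}\ 2a\le|\xi|\le b/2.
\end{equation}
Apply this to $\pi_j$. The Laurent coefficients of $\xi^2\lambda_j''$ are $i(i-1)$ times those of $\lambda_j$, which are real. So the same reasoning applies to $\lambda_j$ minus an affine function. We obtain real $\alpha,\beta$ and a matrix $\|\pi^0\|\le C$ such that, for $N$ in the block and real $|\xi|\sim N$,
$$
\big\|e^{-it\mu\lambda_j(\xi/\mu)}\pi_j(\xi/\mu)-e^{-it(\mu\alpha+\beta\xi)}\pi^0\big\|\le C(1+|t|)\,(a/N+N/b).
$$
By \eqref{eq:LP} the errors sum to at most $C(1+|t|)[h]$. The main term is a constant matrix times a translate of $\sum_{N\in{\rm block}}P_Nh$. That sum telescopes, and is bounded by $C\|h\|_\infty$. \qed

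\begin{proposition}\label{prop:oneD}
For a stable pencil, $h\in\cB$, and $\tau>0$,
\begin{align}
\|e^{-i\tau H(D)}h\|_\infty&\le C\,\Var h,\label{eq:BV}\\
\Big(\frac1\tau\int_0^\tau\|e^{-itH(D)}h\|_\infty^4\,dt\Big)^{1/4}&\le C\big(\|h\|_\infty+[h]\big).\label{eq:avg}
\end{align}
\end{proposition}

{\bf Proof.} Replacing $H$ by $\tau H$, take $\tau=1$. By Lemma \ref{lem:transport} and \eqref{eq:geom}, {\it it suffices to gain a power of $R=R_{N,j}$ for $h_{N,j}(t):=e^{-it\lambda_j(D)}\pi_j(D)P_Nh$ when $(N,j)\in\Delta$.} For $\chi$ supported in $|\xi|\sim N$, van der Corput's Lemma gives
\begin{equation}\label{eq:kernel}
\Big|\int e^{i(x\xi-t\lambda_j(\xi))}\chi(\xi)\,d\xi\Big|\le C\,N\,(R|t|)^{-1/2}\big(\|\chi\|_\infty+\Var\chi\big).
\end{equation}
Cauchy's estimates bound the variation of $\pi_j$ on $|\xi|\sim N$. Take for $\chi$ the symbol of $\pi_j(D)P_N$ divided by $i\xi$, and convolve with the measure $h'$. This yields $\|h_{N,j}(1)\|_\infty\le CR^{-1/2}\Var h$, proving \eqref{eq:BV}.

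Next let ${\cal T}:=e^{-it\lambda_j(D)}{\bf 1}_{|D|\sim N}$, mapping $L^2_x$ to functions on $[0,1]\times\RR$. By \eqref{eq:kernel} and Young's inequality in $t$, ${\cal TT}^*$ maps $L^2_tL^1_x$ to $L^2_tL^\infty_x$ with norm at most $CNR^{-1/2}$. Therefore
$$
\|h_{N,j}\|_{L^2_tL^\infty_x}\le CN^{1/2}R^{-1/4}\|P_Nh\|_2\le CR^{-1/4}[h].
$$
Also $\|h_{N,j}\|_{L^\infty}\le C[h]$ by \eqref{eq:LP}. So the $L^4_tL^\infty_x$ norm is at most $CR^{-1/8}[h]$, proving \eqref{eq:avg}. \qed

\section{Bilinear bound for the Duhamel integral}\label{sec:bilinear}

From now on functions are written in the slow time $T=\eps t\in[0,T_0]$. Constants may depend also on $n$ and on an upper bound for $T_0$. They never depend on $\eps$. Define
$$
S(T):=e^{-iTH(D_x,\eta)/\eps},\qquad \widehat{\cI w}(T):=\int_0^TS(T-T')\,\widehat w(T')\,dT',
$$
and the norms
$$
\|u\|_X:=\mathop{\rm ess\,sup}_\eta\,\langle\eta\rangle^{n+1}\|\widehat u(\eta)\|_{L^4_T\cB},\quad
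\|u\|_Y:=\int\|\widehat u(\eta)\|_{L^\infty_{T,x}}d\eta,\quad
\|u\|_{Y_\cB}:=\int\|\widehat u(\eta)\|_{L^\infty_T\cB}\,d\eta .
$$
Then $\|u\|_{L^\infty}\le\|u\|_Y\le\|u\|_{Y_\cB}$, and $Y$, $Y_\cB$ are Banach algebras. Since $\langle\eta_1+\dots+\eta_p\rangle\le p\max\langle\eta_i\rangle$,
\begin{equation}\label{eq:Xprod}
\|u_1\cdots u_p\|_X\le p^{n+1}\sum_i\|u_i\|_X\prod_{l\ne i}\|u_l\|_{Y_\cB}.
\end{equation}
Solutions are constructed in $Z:=X\cap Y_\cB$. H\"older's inequality gives, for every $\eta$,
\begin{equation}\label{eq:prod}
\|\widehat{u_1u_2}(\eta)\|_{L^2_T\cB}\le C\langle\eta\rangle^{-n-1}\|u_1\|_X\|u_2\|_X.
\end{equation}
Estimate \eqref{eq:avg} and Minkowski's inequality give
\begin{equation}\label{eq:duh}
\|\widehat{\cI w}(\eta)\|_{L^4_T\cB}+\sup_T|\widehat{\cI w}(T,\eta)|_*\le C\,\|\widehat w(\eta)\|_{L^1_T\cB}.
\end{equation}

\begin{theorem}\label{thm:bilinear}
Let $\|u_1\|_X,\|u_2\|_X\le1$, with $u_1$ scalar. Let $J\subset[0,T_0]$ be an interval and $w:={\bf 1}_J\,u_1u_2$. Then $\|\cI w\|_Z\le C|J|^{1/4}$, and
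\begin{equation}\label{eq:UI}
\int\langle\eta\rangle^{n+1/2}\,\|\widehat{\cI w}(\eta)\|_{L^\infty_{T,x}}^2\,d\eta\le C|J|^{1/2}.
\end{equation}
\end{theorem}

The next lemma extracts the gain due to dispersion in $y$, one ray of frequencies $\eta=r\omega$ at a time.

\begin{lemma}\label{lem:transverse}
Let $\|u_1\|_X,\|u_2\|_X\le1$ and $|\omega|=1$. Let $\phi(\xi,r)$ be real and smooth on $\Omega:=\{|\xi|\sim N\}\times[K,2K]$. Suppose there are $c\in\RR$, $R\ge1$, $0<\delta\le1/2$ and $C_0$ so that for all real $s,T$,
\begin{equation}\label{eq:phase}
|\partial_\xi\phi-c|\le C_0\,R/N,\qquad
\Big|\frac1K\int_K^{2K}e^{i(T\phi(\xi,r)+sr)}\,dr\Big|\le C_0\,(R|T|)^{-\delta}.
\end{equation}
Define
$$
\Theta(T,\xi,r):=\int_0^Te^{iT'\phi(\xi,r)}\,\widetilde{u_1u_2}(T',\xi,r\omega)\,dT',\qquad
\alpha(r):=\int_{|\xi|\sim N}\ \sup_{0\le T\le T_0}|\Theta|\ d\xi .
$$
Then $\big(K^{-1}\int_K^{2K}\alpha^2\,dr\big)^{1/2}\le C(C_0,\delta)\,R^{-\delta/6}$.
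\end{lemma}

{\bf Proof.} {\bf I. Reductions.} Give $\Omega$ the measure $d\xi\,dr/K$. By Cauchy--Schwarz in $\xi$, we must bound the $L^2(\Omega)$ norm of $\sup_T|\Theta|$ by $CN^{-1/2}R^{-\delta/6}$. From \eqref{eq:LP} and \eqref{eq:prod},
\begin{equation}\label{eq:trivial}
\|\widetilde{u_1u_2}\|_{L^2([0,T_0]\times\Omega)}\lesssim N^{-1/2}.
\end{equation}
This settles the case of bounded $R$, and we may take $R\ge8$ a power of $2$. Translating $u_i(T)$ by $cT$ in $x$ preserves the norm in $X$, so we may take $c=0$.

{\it It suffices to prove, for each fixed $T$,}
\begin{equation}\label{eq:fixedT}
\|\Theta(T)\|_{L^2(\Omega)}\lesssim N^{-1/2}R^{-\delta/3}.
\end{equation}
Indeed, cut $[0,T_0]$ into $\nu$ equal intervals with endpoints $T_i$. Then
$$
\sup_T|\Theta|\le\Big(\sum_i|\Theta(T_i)|^2\Big)^{1/2}+(T_0/\nu)^{1/2}\,\|\widetilde{u_1u_2}\|_{L^2_T}.
$$
The right side has norm $\lesssim N^{-1/2}(\nu^{1/2}R^{-\delta/3}+\nu^{-1/2})$. Choose $\nu$ comparable to $R^{\delta/3}$.

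{\bf II. An estimate in $y$ alone.} For fixed $\xi$ and any $h(T,y)$,
\begin{equation}\label{eq:TT}
\frac1K\int_K^{2K}\Big|\int_0^Te^{iT'\phi(\xi,r)}\,\widehat h(T',r\omega)\,dT'\Big|^2dr\lesssim R^{-\delta}\,\|h\|_{L^2_TL^1_y}^2 .
\end{equation}
To see this, expand the square, write out the Fourier transforms, and integrate first in $r$. By \eqref{eq:phase} the result is at most
$C\iint(R|T'-T''|)^{-\delta}\|h(T')\|_{L^1}\|h(T'')\|_{L^1}\,dT'dT''$. Young's inequality yields \eqref{eq:TT}.

{\bf III. Decomposition.} Split each $u_i$ into
$$
u_i^{lo}:=P_{\le N/R^2}\,u_i,\qquad u_i^{mid}:=\sum_{N/R^2<N'\le NR^2}P_{N'}u_i,\qquad u_i^{hi}:=u_i-P_{\le NR^2}\,u_i .
$$
All pieces are bounded in $X$. The product $u_1^{lo}u_2^{lo}$ has no spectrum in $|\xi|\sim N$. If a product has a high factor, estimate that factor in $L^2_x$ by \eqref{eq:LP} and the other in $L^\infty_x$. For every $\eta$ the transform in $y$ of the product is then $O(N^{-1/2}R^{-1})$ in $L^2_{T,x}$, which suffices for \eqref{eq:fixedT}.

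For the other products we use the following consequences of the theorems of Plancherel and Minkowski and of Bernstein's inequality in $x$:
\begin{equation}\label{eq:three}
\|P_{N'}u_i\|_{L^4_TL^2_{x,y}}\lesssim (N')^{-1/2},\qquad
\|P_{N'}u_i\|_{L^4_TL^2_yL^\infty_x}\lesssim1,\qquad
\|u_i^{lo}\|_{L^4_TL^\infty_xL^2_y}\lesssim1 .
\end{equation}

{\bf IV. Two middle factors.} A term $P_{N_1}u_1\,P_{N_2}u_2$ contributes only if $\max(N_1,N_2)\ge N/8$. Use the first bound of \eqref{eq:three} for the larger frequency. Use the second for the smaller, which takes $O(\ln R)$ values. The contributing terms have sum $O(N^{-1/2}\ln R)$ in $L^2_TL^1_yL^2_x$. By Plancherel and Minkowski, the transform in $x$ of that sum has the same bound in $L^2_\xi L^2_TL^1_y$. Apply \eqref{eq:TT} for each $\xi$. The contribution to \eqref{eq:fixedT} is $O(N^{-1/2}R^{-\delta/2}\ln R)$.

{\bf V. One low and one middle factor.} By symmetry consider $u_1^{lo}u_2^{mid}$. Cut $\{|\xi|\sim N\}$ into intervals $I$ of length $N/R^2$ with centers $\xi_I$. On $I$ replace $\phi(\xi,r)$ by $\phi(\xi_I,r)$. By \eqref{eq:phase} the exponential changes by $O(R^{-1})$, so by \eqref{eq:trivial} the error is $O(N^{-1/2}R^{-1})$.

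For $\xi\in I$, only the part $u_I$ of $u_2^{mid}$ with frequencies within $2N/R^2$ of $I$ contributes. The frozen phase is independent of $\xi$. We may therefore extend the integral over $I$ to $\RR$, return to the variable $x$ by Plancherel, and apply \eqref{eq:TT} for each $x$. The spectra of the $u_I$ have bounded overlap and lie in $N/4\le|\xi|\le4N$. So by \eqref{eq:three} the squared $L^2(\Omega)$ norm is at most
$$
CR^{-\delta}\sum_I\|u_1^{lo}u_I\|^2_{L^2_{T,x}L^1_y}
\le CR^{-\delta}\int_0^{T_0}\|u_1^{lo}\|^2_{L^\infty_xL^2_y}\sum_I\|u_I\|^2_{L^2_{x,y}}\,dT\lesssim R^{-\delta}N^{-1}.
$$
This proves \eqref{eq:fixedT}. \qed

{\bf Proof of Theorem \ref{thm:bilinear}.} By \eqref{eq:prod},
\begin{equation}\label{eq:wL1}
\|\widehat w(\eta)\|_{L^1_T\cB}\le C|J|^{1/2}\langle\eta\rangle^{-n-1}.
\end{equation}
With \eqref{eq:duh} this bounds the norm in $X$ and the part of the $Y_\cB$ norm involving $|\cdot|_*$. By Cauchy--Schwarz, \eqref{eq:UI} bounds the norm in $Y$. {\it It remains to prove \eqref{eq:UI}.}

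Fix $\omega$ and $K$, and apply Proposition \ref{prop:annuli} to the pencil $H_0(\xi):=\eps^{-1}H(\xi,K\omega)$. For $r=\mu K$ with $1\le\mu\le2$, homogeneity gives $\eps^{-1}H(\xi,r\omega)=\mu H_0(\xi/\mu)$. Lemma \ref{lem:transport} and \eqref{eq:wL1} imply
$$
\|\widehat{\cI w}(r\omega)\|_{L^\infty_{T,x}}\le C|J|^{1/2}\langle K\rangle^{-n-1}+C\sum_\Delta\alpha_{N,j}(r).
$$
Here $\alpha_{N,j}$ is the function of Lemma \ref{lem:transverse} for the factors ${\bf 1}_Ju_1$, $u_2$ and the phase $\phi(\xi,r):=\mu\lambda_j(\xi/\mu)$.

We check \eqref{eq:phase} with $R=R_{N,j}$ and $\delta=1/2$. On the complex annulus $N/4\le|\xi|\le2N$ one has $|\lambda_j''|\le CR/N^2$. Hence $\partial_\xi\phi=\lambda_j'(\xi/\mu)$ is within $CR/N$ of $c:=\lambda_j'(N)$, for both signs of $\xi$. Since $\phi$ is homogeneous of degree one,
$$
r^2\,\partial_r^2\phi=\xi^2\,\partial_\xi^2\phi .
$$
Thus $|\partial_r^2\phi|\ge R/(CK^2)$, and van der Corput's Lemma gives the second condition.

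The root mean square of $\alpha_{N,j}$ on $[K,2K]$ is therefore at most $CR^{-1/12}$. By \eqref{eq:LP} and \eqref{eq:wL1} it is also at most $C|J|^{1/2}\langle K\rangle^{-n-1}$. Take the geometric mean, with weight $1/(2n+2)$ on the first bound, and sum using \eqref{eq:geom}. The result is
$$
\frac1K\int_K^{2K}\|\widehat{\cI w}(r\omega)\|^2_{L^\infty_{T,x}}\,dr\le C|J|^{1/2}\langle K\rangle^{-2n-1}.
$$
Multiply by $K^n\langle K\rangle^{n+1/2}$, sum over $K$, and integrate over $\omega$ to obtain \eqref{eq:UI}. \qed

\section{Proofs of Theorem \ref{thm:bound} and Corollary \ref{cor:small}}\label{sec:exist}

Problem \eqref{eq:IVP} is the integral equation
\begin{equation}\label{eq:integral}
u=u_\lin+\cI F(u),\qquad \widehat u_\lin(T):=S(T)\widehat g+\int_0^{T/\eps}S(T-\eps s)\widehat f(s)\,ds .
\end{equation}
By \eqref{eq:BV},
\begin{equation}\label{eq:linbound}
\sup_{T\ge0}\|\widehat u_\lin(T,\eta)\|_\cB\le C\rho_0\,\langle\eta\rangle^{-n-1},
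\end{equation}
so $\|u_\lin\|_Z\le C\rho_0$. The difference $F(u)-F(u')$ is a sum of $2k$ products. In each, one factor is a component of $u-u'$ or of its conjugate. The other is an entire series in $u,u'$ and their conjugates, with no constant term. By \eqref{eq:Xprod} and Theorem \ref{thm:bilinear}, when $\|u\|_Z,\|u'\|_Z\le\rho$,
\begin{equation}\label{eq:lip}
\big\|\cI\big({\bf 1}_J(F(u)-F(u'))\big)\big\|_Z\le C(\rho)\,|J|^{1/4}\,\|u-u'\|_Z .
\end{equation}
For $\rho\ge1$, $C(\rho)$ depends on $F$ only through a bound for $\sum|a_\alpha|(2\rho)^{|\alpha|}$. In the next two lemmas constants may depend on $F$ and $\rho_0$.

\begin{lemma}\label{lem:step}
Let $0\le T_1\le T_0$, and let $u$ solve \eqref{eq:integral} on $[0,T_1]$ with $\|u\|_Z\le\rho$. There are $\tau>0$ and $\rho'$, depending on $\rho,T_0$ but not on $\eps,T_1$, so that $u$ extends to a solution on $[0,T_1+\tau]$ with norm at most $\rho'$ in $Z$. The iterates
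$$
u^{(0)}:={\bf 1}_{[0,T_1]}\,u,\qquad u^{(\nu+1)}:=u_\lin+\cI F(u^{(\nu)})
$$
converge to the extension in $Z$, uniformly in $\eps$.
\end{lemma}

{\bf Proof.} Take $\tau\le1$. By \eqref{eq:lip}, $\|u^{(1)}\|_Z\le\rho'/2$ for a suitable $\rho'$. All iterates equal $u$ on $[0,T_1]$. So, with $J:=[T_1,T_1+\tau]$, one has $u^{(\nu+1)}=u^{(1)}+\cI({\bf 1}_JF(u^{(\nu)}))$. If $C(\rho')\tau^{1/4}\le1/2$, this map contracts the ball of radius $\rho'$ by the factor $1/2$. \qed

\begin{lemma}\label{lem:apriori}
If $u\in Z$ solves \eqref{eq:integral} on $[0,T_0]$ and $\|u\|_Y\le\rho$, then $\|u\|_Z\le C(\rho,T_0)$.
\end{lemma}

{\bf Proof.} Let $e(T):=\int\sup_{T'\le T}|\widehat u(T',\eta)|_*\,d\eta$. By \eqref{eq:tame} and \eqref{eq:linbound}, $e(T)\le C+C(\rho)\int_0^Te$. Gronwall's inequality bounds $\|u\|_{Y_\cB}$. Then \eqref{eq:Xprod} and \eqref{eq:duh} give
$\|\cI({\bf 1}_JF(u))\|_X\le C(\rho,T_0)|J|^{3/4}\|{\bf 1}_Ju\|_X$.
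Cut $[0,T_0]$ into intervals for which the coefficient is at most $1/2$, and bound $\|{\bf 1}_Ju\|_X$ on them successively. \qed

{\bf Proof of Theorem \ref{thm:bound}.} Lemma \ref{lem:step} with $T_1=0$ gives a solution bounded in $Z\subset L^\infty$ on a slow time interval independent of $\eps$. Since $F(u)\in X\subset L^4_TL^2$, the solution is continuous with values in $L^2$. The difference of two bounded solutions vanishes by the $L^2$ estimate for $L$ and Gronwall's inequality. \qed

{\bf Proof of Corollary \ref{cor:small}.} The function $u=w/\delta$ solves \eqref{eq:IVP} with $\eps=\delta^{p-1}$ and $F(u)=\delta^{-p}\Phi(\delta u)$. For each $\rho$, the sum $\sum|a_\alpha|(2\rho)^{|\alpha|}$ for this $F$ stays bounded as $\delta\to0$. The preceding proof uses only that bound, for one value of $\rho$ determined by $\|g\|_\cD$. \qed

\section{Propagation of the layered structure}\label{sec:layers}

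Hypothesis \ref{hyp:data} is now in force, and $\lambda_j,\pi_j$ are the branches in \eqref{eq:branch}.

\subsection{Composites}

For $\Gamma\in L^1(\RR)$ put $\Gamma^\ell(x):=\ell^{-1}\Gamma(x/\ell)$. For $V\in\cP$ define $\Gamma*_mV\in\cP$ by
\begin{equation}\label{eq:starm}
(\Gamma*_mV)_i:=\begin{cases}(\Gamma*V_m)(0)&i<m,\\ \Gamma*V_m&i=m,\\ (\int\Gamma)\,V_i&i>m.\end{cases}
\end{equation}

\begin{lemma}\label{lem:composite}
One has $\|\cC^\eps V\|_\infty\le2k\|V\|$. As $\eps\to0$ the following hold uniformly in $x$, and uniformly for $V,V',\Gamma,\Phi$ in compact sets.

{\bf i.} $\cC^\eps V(x)=V_m(x/\ell_m)+o(1)$ for $\ell_{m-1}\ell_m\le x^2\le\ell_m\ell_{m+1}$, where $\ell_0:=0$, $\ell_{k+1}:=\infty$.

{\bf ii.} $\cC^\eps V\ \cC^\eps V'=\cC^\eps(VV')+o(1)$.

{\bf iii.} $\Gamma^{\ell_m}*\cC^\eps V=\cC^\eps(\Gamma*_mV)+o(1)$.

{\bf iv.} $\int_0^{T_0}e^{ibT/\eps}\,(\cC^\eps\Phi(T))(x+cT/\eps)\,dT=o(1)$ if $\Phi\in L^1([0,T_0];\cP)$ and $(c,b)\ne(0,0)$.
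\end{lemma}

{\bf Proof.} The first bound is clear, and it reduces the uniformity to the case of fixed $V,V',\Gamma,\Phi$. Put $h_i:=V_i-V_i(\pm\infty)$ for $\pm z>0$. In the zone of {\bf i}, the terms $h_i(x/\ell_i)$ with $i<m$ tend to zero. Those with $i>m$ tend to $h_i(0\pm)$, and these sum to $V_m(\pm\infty)$ by \eqref{eq:match}. This proves {\bf i}. Since the zones cover the line, {\bf ii} follows.

For {\bf iii}, write
$$
\cC^\eps V=\sum_{i<m}h_i(x/\ell_i)\ +\ V_m(x/\ell_m)\ +\ \sum_{i>m}\big(h_i(x/\ell_i)-h_i(0\pm)\big).
$$
The convolution of the first sum tends to zero, because $h_i$ vanishes at infinity and $\ell_i\ll\ell_m$. The functions $h_i-h_i(0\pm)$ are uniformly continuous, and $\ell_i\gg\ell_m$ in the last sum. So convolution multiplies that sum by $\int\Gamma$, up to $o(1)$. What results is the same formula for $\cC^\eps(\Gamma*_mV)$.

For {\bf iv}, density reduces to $\Phi={\bf 1}_J(T)V$. If $c=0$, integrate explicitly. If $c\ne0$, use that $\cC^\eps V(x)\to0$ as $|x|\to\infty$, uniformly in $\eps$. \qed

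Fix $\eta$. An {\bf amplitude} $U$ assigns to each carrier $(c,b)$ at $\eta$ an integrable $\cP$ valued function $U_{c,b}(T)$. Set
$$
\cE^\eps U(T,x):=\sum_{(c,b)}e^{-ibT/\eps}\,\big(\cC^\eps U_{c,b}(T)\big)(x-cT/\eps).
$$

\begin{lemma}\label{lem:recover}
Suppose that on some time interval $h^\eps-\cE^\eps U\to0$ in $L^1_TL^\infty_x$, along a sequence $\eps\to0$. Then for all carriers, all $m$, and almost all $T$ in the interval,
$$
\|U_{c,b}(T)\|\le\liminf\|h^\eps\|_{L^\infty_{T,x}},\qquad
[(U_{c,b})_m(T)]\le\liminf\ \mathop{\rm ess\,sup}_{T'}\,[h^\eps(T')].
$$
\end{lemma}

{\bf Proof.} By parts {\bf i} and {\bf iv} of Lemma \ref{lem:composite}, for each subinterval $J$ and almost all $z$,
$$
\int_J(U_{c,b})_m(T,z)\,dT=\lim\int_Je^{ibT/\eps}\,h^\eps(T,\,cT/\eps+\ell_mz)\,dT .
$$
The sup norm and $[\,\cdot\,]$ are convex, invariant under translations and dilations, and lower semicontinuous under almost everywhere convergence. Divide by $|J|$ and shrink $J$ to a Lebesgue point. \qed

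Below, convergence {\it in measure} means in measure on bounded sets of $\eta$. It is preserved on multiplying by a finite measurable function of $\eta$.

\begin{definition}
A family $u^\eps$ is {\bf layered} if it is bounded in $Z$ and there is an amplitude $U(\eta)$, measurable in $\eta$, with
$\|\widehat u^\eps(\eta)-\cE^\eps U(\eta)\|_{L^1_TL^\infty_x}\to0$ in measure. For $\bfv=(c,v)\in\cV$ its {\bf ray profile} $V^\bfv$ is defined by $\widehat V^\bfv(\eta):=U_{c,v\cdot\eta}(\eta)$.
\end{definition}

Choose a sequence along which the convergence holds almost everywhere. Lemma \ref{lem:recover} and Fatou's Lemma give
\begin{equation}\label{eq:fatou}
\int\max_{c,b,m}\ \mathop{\rm ess\,sup}_T\Big(\|U_{c,b}\|+[(U_{c,b})_m]\Big)\,d\eta\le2\limsup_{\eps\to0}\|u^\eps\|_{Y_\cB}.
\end{equation}
Thus amplitudes are unique, and ray profiles satisfy \eqref{eq:class}. Applied to differences, \eqref{eq:fatou} shows that {\it a limit in $Z$ of layered families, uniform in $\eps$, is layered.} Finally, \eqref{eq:fatou} and the bound in $X$ supply a dominating function. So the convergence in the definition holds in $L^1_\eta L^1_TL^\infty_x$.

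\subsection{The infrared cutoff}

Fix $\eta=r\omega$ and $\Lambda\ge4$. For the branch $j$ write $m=m_j$ and $\ell=\ell_m$. Define $S^\Lambda:=\sum_jS_j^\Lambda$, where
$$
S_j^\Lambda(T):=e^{-iT\lambda_j(D_x,\eta)/\eps}\,\pi_j(D_x,\eta)\,\big(1-\varphi(\Lambda\ell D_x)\big),
$$
and the last factor is omitted for flat branches. We claim that
\begin{equation}\label{eq:SL}
S_j^\Lambda(T)=e^{-iT(c_jD_x+b_j)/\eps}\,\big(\pi_j^\infty+(\Gamma_{T,\ell})^{\ell}*\big),
\end{equation}
with $\Gamma_{T,\ell}\in L^1(\RR)$ depending continuously on $(T,\ell)\in[0,T_0]\times[0,1]$.

For a flat branch, $\pi_j$ is analytic for real $\xi$ and at infinity. So $\pi_j-\pi_j^\infty$ lies in $H^1(\RR_\xi)$, and is the symbol of a convolution with an integrable function. For other branches write $l_j(\sigma)=l_j(0)+l_j'(0)\sigma+\sigma^{m+1}e(\sigma)$ with $e$ analytic. In the variable $\zeta=\ell\xi$, the symbol of the last factor in \eqref{eq:SL} is
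$$
\exp\big(-iT\,r^{m+1}\zeta^{-m}\,e(r\ell/\zeta)\big)\ p_j(r\ell/\zeta)\ \big(1-\varphi(\Lambda\zeta)\big).
$$
After subtracting $\pi_j^\infty$, this is a continuous function of $(T,\ell)$ with values in $H^1(\RR_\zeta)$. The claim follows.

In particular $S^\Lambda(T)$ is bounded on $L^\infty(\RR)$ by a constant $C(\eta,\Lambda)$. Define operators on $\cP$ by
$$
\cS_j^\Lambda(T)V:=\pi_j^\infty V+\Gamma_{T,0}*_{m_j}V,\qquad
\cS^\Lambda_{c,b}:=\sum_{(c_j,b_j)=(c,b)}\cS_j^\Lambda .
$$
Lemma \ref{lem:composite}.{\bf iii} gives, uniformly in $T$ and $x$,
\begin{equation}\label{eq:Scomp}
S^\Lambda(T)\,\cC^\eps V=\sum_{(c,b)}e^{-ibT/\eps}\,\big(\cC^\eps\,\cS^\Lambda_{c,b}(T)V\big)(x-cT/\eps)+o(1).
\end{equation}
By \eqref{eq:starm}, $\cS_j^\Lambda$ acts on the levels $i<m_j$ as $\pi_j^\infty$, modulo constants. It annihilates the levels $i>m_j$, since then the symbol above vanishes at $\zeta=0$. Comparing with Definition \ref{def:rays}, we find for $\bfv=(c,v)\in\cV$ and every $m$,
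\begin{equation}\label{eq:PN}
P_N\big(\cS^\Lambda_{c,v\cdot\eta}(T)V\big)_m=E_m(T)\,P_NV_m\qquad{\rm when}\ \Lambda N\ge4 .
\end{equation}

The difference $S-S^\Lambda$ involves the nonflat branches at frequencies $N\le4/(\Lambda\ell)$. For these put $R_N:=1/(\eps N^m)\ge1$. Then $\sum_NR_N^{-\delta}\le C(\delta)\Lambda^{-\delta}$. With $\psi(\sigma):=l_j''(\sigma)/\sigma^{m-1}$, which is analytic on $\RR$ and nonzero at $0$,
\begin{equation}\label{eq:finitetype}
\xi^2\,\partial_\xi^2\lambda_j=r^2\,\partial_r^2\lambda_j=r^{m+1}\,\xi^{-m}\,\psi(r/\xi).
\end{equation}
Fix $\omega$, $K$, and a lower bound $N_0$ for $N$. Let $|\xi|\sim N$ and $K\le r\le2K$. Consider $\lambda_j/\eps$ as a function of $r$, or of $\xi/N$, with the other variable fixed. By \eqref{eq:finitetype} its second derivative is $R_N$ times an analytic function that is not identically zero. That function depends smoothly on parameters in a compact set, one of them being $1/N\in[0,1/N_0]$. By compactness, the range of the variable splits into boundedly many intervals, on each of which some derivative of that function, of bounded order, is bounded away from zero. Van der Corput's Lemma then gives $0<\delta\le1/2$ and $C$, depending on $\omega,K,N_0$, such that for all real $s,T$,
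\begin{equation}\label{eq:vdc}
\Big|\int_K^{2K}e^{i(T\lambda_j/\eps+sr)}\,dr\Big|+\Big|\int_{|\xi|\sim N}e^{i(T\lambda_j/\eps+s\xi)}\,\chi(\xi/N)\,\frac{d\xi}N\Big|\le C\,(R_N|T|)^{-\delta}
\end{equation}
whenever $\|\chi\|_{C^1}\le1$.

\subsection{The linear solution}

For a carrier $(c,b)$ at $\eta$, let $G_{c,b}\in\cP$ be built, as after \eqref{eq:gv}, from the two functions
$$
\widehat g_0+\int e^{ibs}\widehat f_0(s,x+cs)\,ds,\qquad \widehat g_1+{\bf 1}_{c=0}\int e^{ibs}\widehat f_1(s,z)\,ds .
$$
For $(c,v)\in\cV$ and $b=v\cdot\eta$, this is the $\widehat G$ of \eqref{eq:mild}.

\begin{proposition}\label{prop:linear}
The family $u_\lin^\eps$ is layered, with amplitude
$U^\lin_{c,b}(T)=\lim_{\Lambda\to\infty}\cS^\Lambda_{c,b}(T)\,G_{c,b}$.
This amplitude is continuous for $T>0$ and bounded by $C\langle\eta\rangle^{-n-1}$. For each $T_1>0$,
$$
\int\|\widehat u^\eps_\lin-\cE^\eps U^\lin\|_{L^\infty([T_1,T_0]\times\RR)}\,d\eta\longrightarrow0 .
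$$
\end{proposition}

{\bf Proof.} By \eqref{eq:linbound} the error terms in Hypothesis \ref{hyp:data} may be dropped. Fix $\eta\ne0$ and let $T_1\le T\le T_0$, with $\eps t_0\le T_1/2$. Denote by $h^{\eps,\Lambda}$ the result of replacing $S$ by $S^\Lambda$ in $\widehat u_\lin^\eps$.

In $(S-S^\Lambda)(T)h$, estimate the frequencies $N<N_0$ by Cauchy--Schwarz. For $N\ge N_0$ use \eqref{eq:vdc}, convolving with $h'$ as in the proof of \eqref{eq:BV}. This gives
$$
\|(S-S^\Lambda)(T)h\|_\infty\le CN_0^{1/2}\|h\|_2+C(\eta,N_0)\,(\Lambda T)^{-\delta}\,\Var h .
$$
Choosing $N_0$ small and then $\Lambda$ large, we see that $h^{\eps,\Lambda}\to\widehat u^\eps_\lin$ as $\Lambda\to\infty$, uniformly in $T,x,\eps$.

Now fix $\Lambda$. By \eqref{eq:SL}, $S_j^\Lambda(T-\eps s)=S_j^\Lambda(T)\,e^{is(c_jD_x+b_j)}+o(1)$ as operators on $L^\infty$, for $0\le s\le t_0$. Moreover
$$
\widehat g^\eps+\int e^{is(cD_x+b)}\widehat f^\eps(s)\,ds=\cC^\eps G_{c,b}+o(1),
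$$
because for $c\ne0$ the term with $f_1$ is $O(\eps)$. Hence \eqref{eq:SL} and Lemma \ref{lem:composite}.{\bf iii} give $h^{\eps,\Lambda}=\cE^\eps U^\Lambda+o(1)$ uniformly, with $U^\Lambda_{c,b}(T):=\cS^\Lambda_{c,b}(T)G_{c,b}$.

By Lemma \ref{lem:recover} the continuous functions $U^\Lambda$ are uniformly Cauchy on $[T_1,T_0]$ as $\Lambda\to\infty$. Their limit satisfies $\widehat u^\eps_\lin-\cE^\eps U^\lin\to0$ uniformly there. Lemma \ref{lem:recover} and \eqref{eq:linbound} bound $U^\lin$ independently of $T_1$. The remaining assertions follow by dominated convergence. \qed

\subsection{The nonlinear term}

\begin{proposition}\label{prop:nonlinear}
If $u^\eps$ is layered with ray profiles $V^\bfv$, then $w^\eps:=\cI F(u^\eps)$ is layered. Its amplitude $W$ satisfies
\begin{equation}\label{eq:wconv}
\int\|\widehat w^\eps-\cE^\eps W\|_{L^\infty([0,T_0]\times\RR)}\,d\eta\longrightarrow0 .
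\end{equation}
For $\bfv=(c,v)\in\cV$,
\begin{equation}\label{eq:W}
W_{c,v\cdot\eta}(T)=\lim_{\Lambda\to\infty}\int_0^T\cS^\Lambda_{c,v\cdot\eta}(T-T')\,\widehat{F(V^\bfv)}(T',\eta)\,dT',
\end{equation}
the limit being in measure with values in $C([0,T_0];\cP)$. For all other carriers $W_{c,b}=0$.
\end{proposition}

{\bf Proof.} Denote by $\widehat w^{\eps,\Lambda}$ the result of replacing $S$ by $S^\Lambda$ in $\widehat w^\eps$. Denote by $W^\Lambda$ the amplitude given by \eqref{eq:W} without the limit, and by zero on the other carriers.

{\bf I. Removal of the cutoff.} {\it As $\Lambda\to\infty$, $\|\widehat w^\eps-\widehat w^{\eps,\Lambda}\|_{L^\infty_{T,x}}\to0$ in measure, uniformly in $\eps$.}

The function $F(u^\eps)$ is a sum of $2k$ products of two factors bounded in $X$. Fix $\omega,K,N_0$. At $\eta=r\omega$, the norm in question is at most a constant times a sum of the functions $\alpha(r)$ of Lemma \ref{lem:transverse}, with $\phi=\lambda_j/\eps$. The sum is over those products, the nonflat $j$, and $N\le4/(\Lambda\ell_{m_j})$.

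For $N<N_0$, \eqref{eq:prod} gives $\alpha\le CN^{1/2}$. For $N\ge N_0$, conditions \eqref{eq:phase} hold with $R=R_N$ and $c=c_j/\eps$. The second is \eqref{eq:vdc}. The first holds because, with $\sigma=r/\xi$,
$$
\partial_\xi\lambda_j=l_j(\sigma)-\sigma l_j'(\sigma)=c_j+O(|\sigma|^{m_j+1}).
$$
So the root mean square of the sum on $[K,2K]$ is at most $CN_0^{1/2}+C(\omega,K,N_0)\Lambda^{-\delta/6}$. Choose $N_0$ small and then $\Lambda$ large. This gives convergence in measure in $r$, uniformly in $\eps$, for each $\omega$ and $K$. Bounded convergence in $\omega$ proves {\bf I}.

{\bf II. Reduction to a single interaction.} In this step and the next we show that, {\it for fixed $\Lambda$, $\|\widehat w^{\eps,\Lambda}-\cE^\eps W^\Lambda\|_{L^\infty_{T,x}}\to0$ in measure as $\eps\to0$.}

Let $U$ be the amplitude of $u^\eps$, and let $\underline u^\eps$ have transform $\cE^\eps U$. Both $u^\eps$ and $\underline u^\eps$ are bounded in $Y$. The transform of their difference tends to zero in $L^1_\eta L^1_TL^\infty_x$, hence so does that of $F(u^\eps)-F(\underline u^\eps)$. As $S^\Lambda$ is bounded on $L^\infty_x$ by $C(\eta,\Lambda)$, we may replace $u^\eps$ by $\underline u^\eps$. For the same reason the tail of the power series of $F$ may be discarded, in $W^\Lambda$ as well. So let $F$ be a monomial of degree $p\ge2$.

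The transform of $F(\underline u^\eps)$ is an integral over $\eta_1+\dots+\eta_p=\eta$. By \eqref{eq:fatou}, for almost every $\eta$ the integrand has an integrable majorant independent of $\eps,T,x$. By dominated convergence we may fix $\eta_1,\dots,\eta_p$, and select one term
$$
e^{-ib^iT/\eps}\,\big(\cC^\eps U^i(T)\big)(x-c^iT/\eps)
$$
from each factor. Here $(c^i,b^i)$ is a carrier at $\eta_i$. For a conjugated factor, $(c^i,-b^i)$ is a carrier at $-\eta_i$.

If the $c^i$ are not all equal, the product tends to zero uniformly in $x$ for each $T>0$. If all equal $c'$, then by Lemma \ref{lem:composite}.{\bf ii} the product is
$e^{-ib'T/\eps}(\cC^\eps\Phi(T))(x-c'T/\eps)+o(1)$, with $b':=\sum b^i$ and $\Phi:=\prod U^i$. These errors are bounded, so they tend to zero in $L^1_TL^\infty_x$. By \eqref{eq:Scomp}, the contribution to $\widehat w^{\eps,\Lambda}$ is, up to $o(1)$, the sum over the carriers $(c,b)$ at $\eta$ of
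$$
e^{-ibT/\eps}\int_0^Te^{i(b-b')T'/\eps}\,\Big(\cC^\eps\,\cS^\Lambda_{c,b}(T-T')\Phi(T')\Big)\Big(x-\frac{cT}\eps+\frac{(c-c')T'}\eps\Big)\,dT' .
$$
As $T$ varies, the functions ${\bf 1}_{T'<T}\,\cS^\Lambda_{c,b}(T-T')\Phi(T')$ form a compact subset of $L^1([0,T_0];\cP)$. So by Lemma \ref{lem:composite}.{\bf iv} this term tends to zero uniformly, unless the {\it resonance} $(c,b)=(c',b')$ holds. At resonance it is the term of $\cE^\eps$ with carrier $(c,b)$ and amplitude $\int_0^T\cS^\Lambda_{c,b}(T-T')\Phi(T')\,dT'$.

{\bf III. The resonances.} Fix the branch indices of the $p$ inputs and of the output. By Lemma \ref{lem:branches}, the resonant $(\eta_1,\dots,\eta_p)$ form a semialgebraic set. Near almost every one of its points the speeds all equal one constant $c$, the functions $b,b^i$ are smooth, and
$$
b(\eta_1+\dots+\eta_p)=b^1(\eta_1)+\dots+b^p(\eta_p)
$$
holds identically. Differentiating gives $\nabla b(\sum\eta_l)=\nabla b^i(\eta_i)$ for each $i$. Since $p\ge2$, all these gradients equal one constant vector $v$. The functions are positively homogeneous of degree one, so $b^i=v\cdot\eta_i$ and $b=v\cdot\eta$. Thus $(c,v)\in\cV$, and all $p+1$ carriers belong to this ray velocity.

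Conversely, carriers belonging to one ray velocity are always resonant. Distinct ray velocities have distinct carriers for almost every $\eta$. The resonant terms therefore add up to $\cE^\eps W^\Lambda$, which proves the assertion in {\bf II}.

{\bf IV. Conclusion.} By {\bf I}, {\bf II}, Lemma \ref{lem:recover} and Fatou's Lemma, $W^\Lambda$ is Cauchy in measure with values in $C([0,T_0];\cP)$. Its limit $W$ satisfies $\|\widehat w^\eps-\cE^\eps W\|_{L^\infty_{T,x}}\to0$ in measure. By \eqref{eq:lip}, $w^\eps$ is bounded in $Z$, so it is layered. By \eqref{eq:fatou}, $\|\cE^\eps W\|_{L^\infty_{T,x}}$ has a fixed integrable majorant. By \eqref{eq:UI}, the functions $\|\widehat w^\eps\|_{L^\infty_{T,x}}$ of $\eta$ are uniformly integrable with uniformly small tails. Vitali's Theorem yields \eqref{eq:wconv}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:end}

{\bf I. Uniqueness of profiles.} Put $\|h\|':=\|h\|_\infty+[h]$. First we show that, uniformly in $\eta$ and $\tau$,
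\begin{equation}\label{eq:Eavg}
\int_0^\tau\|E_m(T)h\|'\,dT\le C\tau\,\|h\|'\qquad{\rm for}\ h\in\cB .
\end{equation}
Only the sup norm is at issue. For $m<k$, $E_m(T)$ is a sum of at most $k$ terms $e^{-iTqD_z^{-m}}\pi_j^\infty$ with $q$ real. The proof of \eqref{eq:avg} applies to the scalar phase $\lambda(\xi)=\tau q\,\xi^{-m}$, which is of type (D) for $|\xi|^m<|\tau q|$ and of type (T) for $|\xi|^m>|\tau q|$. For $m=k$, $E_kh=\Pi_kh$ is the $L^2$ limit as $\tau\to\infty$ of
$$
\frac1\tau\int_0^\tau e^{it(cD+v\cdot\eta)}\,e^{-itH(D,\eta)}h\,dt,
$$
and \eqref{eq:avg} applies directly.

Let $V,V'$ be two solutions, and argue by descending induction on $m$. Suppose that $m=k$ or $V_{m+1}=V'_{m+1}$. By \eqref{eq:match}, $h:=\widehat V_m-\widehat V'_m$ vanishes at $z=\pm\infty$. Hence $P_{\le N}h\to0$ uniformly in $z$ as $N\to0$. Summing \eqref{eq:mild} over the frequencies above $N$ gives
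$$
(1-P_{\le N})\,h(T)=\int_0^TE_m(T-T')\,(1-P_{\le N})\big(\widehat{F(V_m)}-\widehat{F(V'_m)}\big)(T')\,dT'.
$$
By \eqref{eq:LP}, $E_m$ acts here on elements of $\cB$. Use \eqref{eq:Eavg}, let $N\to0$, and integrate in $\eta$. Since $\|\cdot\|'$ is an algebra norm, \eqref{eq:class} yields
$$
\int\!\!\int_0^\tau\|h\|'\,dT\,d\eta\le C(V,V')\,\tau\int\!\!\int_0^\tau\|h\|'\,dT\,d\eta .
$$
So $h=0$ on $[0,\tau]$ when $C(V,V')\tau<1$. Finitely many repetitions cover $[0,T_0]$.

{\bf II. Existence of profiles.} Let $T^\sharp$ be the supremum of the $T_0$ such that, for small $\eps$, $u^\eps$ exists on the slow time interval $[0,T_0]$ and is bounded in $Z$ uniformly in $\eps$. Lemma \ref{lem:step} shows that $T^\sharp>0$.

Let $T_0<T^\sharp$. We claim that $u^\eps$ is layered on $[0,T_0]$. Suppose this is known on $[0,T_1]$, starting from $T_1=0$. By Propositions \ref{prop:linear} and \ref{prop:nonlinear}, each iterate of Lemma \ref{lem:step} is layered on $[0,T_1+\tau]$. The iterates converge in $Z$ uniformly in $\eps$, so $u^\eps$ is layered there. Since $\tau$ is independent of $T_1$, the claim follows.

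By uniqueness of amplitudes, the amplitude of $u^\eps=u^\eps_\lin+\cI F(u^\eps)$ is $U^\lin+W$. Apply $P_N$ to the formulas for $U^\lin$ and $W$, and use \eqref{eq:PN}. This shows that the ray profiles $V^\bfv$ of $u^\eps$ satisfy \eqref{eq:mild}. They satisfy \eqref{eq:class} by \eqref{eq:fatou}. This proves part {\bf i}, and $T^\sharp\le T^*$.

{\bf III. Proof that $T^\sharp=T^*$.} Suppose that $T^\sharp<T^*$. Then the profile systems have solutions on $[0,T^\sharp]$. By {\bf I}, these coincide with the ray profiles of $u^\eps$ on every $[0,T_0]$ with $T_0<T^\sharp$. The nonzero components of $W$ are the $\widehat V^\bfv-U^\lin_{c,v\cdot\eta}$. So \eqref{eq:linbound}, \eqref{eq:wconv} and \eqref{eq:class} bound $\limsup_{\eps\to0}\|u^\eps\|_Y$ on $[0,T_0]$, independently of $T_0<T^\sharp$. Lemma \ref{lem:apriori} gives such a bound in $Z$. Lemma \ref{lem:step} then extends $u^\eps$, with bounds, to $[0,T_0+\tau]$, where $\tau$ is independent of $T_0$. This contradicts the definition of $T^\sharp$.

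{\bf IV. Proof of \eqref{eq:main}.} Let $T_0<T^*$. By Proposition \ref{prop:linear} and \eqref{eq:wconv}, uniformly on $T_1\le T\le T_0$,
$$
u^\eps=\int e^{iy\cdot\eta}\ \cE^\eps(U^\lin+W)\ d\eta+o(1).
$$
The carriers $(c,v\cdot\eta)$ with $(c,v)\in\cV$ produce the sum in \eqref{eq:main}. {\it It remains to show that the other carriers contribute $o(1)$.} For them $W=0$. By Lemma \ref{lem:branches} their contribution is a finite sum of terms
$$
\int_Oe^{i(y\cdot\eta-b(\eta)T/\eps)}\,\big(\cC^\eps U^\lin_{c,b}(T,\eta)\big)(x-cT/\eps)\,d\eta .
$$
Here $O$ is open and connected, $c$ is constant, and $b$ is analytic and not linear on $O$. By homogeneity $b$ is not affine, so its Hessian is nonzero almost everywhere.

The functions $U^\lin_{c,b}(T,\cdot)$, $T_1\le T\le T_0$, form a compact subset of $L^1(O;\cP)$. By density it suffices to treat $a(\eta)V$, with $V\in\cP$ and $a$ smooth and supported in a ball where some second directional derivative of $b$ is bounded away from zero. Van der Corput's Lemma in that direction gives the bound $O((\eps/T_1)^{1/2})$, uniformly in $x$ and $y$. This proves \eqref{eq:main}.

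The last assertion of the theorem is \eqref{eq:lip} with $J=[0,T_1]$ and $u'=0$. \qed

\appendix

\section{Eigenvalues of stable pencils}\label{sec:app}

\subsection{Analytic branches}

Let $H(\xi)$ be a stable pencil. For real $\xi$ it is diagonalizable with real eigenvalues. Its spectral projectors are time averages of $e^{it(H-\lambda)}$, so their norms are at most $M$. Let $P(\lambda,\xi)$ be the product of the distinct irreducible factors of $\det(\lambda-H(\xi))$, taken monic in $\lambda$. Its total degree is at most $k$. Its discriminant in $\lambda$ is a nonzero polynomial in $\xi$ of degree at most $k^2$.

\begin{lemma}\label{lem:reflect}
On an annulus with real center that contains no zero of the discriminant, the roots $\lambda_j$ of $P$ and the matrices $\pi_j:=\prod_{i\ne j}(H-\lambda_i)/(\lambda_j-\lambda_i)$ are single valued and holomorphic. The eigenvalues and projectors of $H$ can be chosen real analytic on all of $\RR$.
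\end{lemma}

{\bf Proof.} The upper half of the annulus is simply connected, so the roots are holomorphic there. They extend continuously to its two real edges, with real values. Schwarz reflection extends each to the whole annulus. The identity $P=\prod(\lambda-\lambda_j)$ persists, so the roots remain distinct.

Apply this to a small punctured disc about a real point. The $\lambda_j$ are bounded, hence holomorphic at the center. The $\pi_j$ are meromorphic and bounded on the real axis, hence holomorphic too. Continue these germs along $\RR$. \qed

Applied to $\sigma\mapsto A+\sigma B(\omega)$, the lemma furnishes the $l_j,p_j$ of the introduction. Number them in increasing order of $l_j(\sigma)$ for small $\sigma>0$. Applied to $H(\cdot,\eta)$, it shows that the projector of a flat branch is analytic at $\xi=0$ as well.

We use the following standard facts \cite{BCR}. Sets and functions defined by first order formulas over the reals are semialgebraic. A semialgebraic set has finitely many components, and differs from its interior by a null set. A semialgebraic function on $\RR^n$ is analytic off a closed semialgebraic null set.

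\begin{lemma}\label{lem:branches}
A nonflat branch has $m_j\le k-1$. The quantities $c_j,b_j,q_j,m_j,\pi_j^\infty$ are semialgebraic functions of $\eta$. The $c_j$ take finitely many values, and the $b_j$ are positively homogeneous of degree one. There are at most $k$ ray velocities, and each gives a carrier at every $\eta\ne0$.
\end{lemma}

{\bf Proof.} Let $P_j$ be an irreducible factor of $\det(\lambda-A-\sigma B(\omega))$ vanishing on $\lambda=l_j(\sigma)$. If $l_j$ is not affine, then $P_j(l_j(0)+l_j'(0)\sigma,\sigma)$ is a nonzero polynomial of degree at most $k$. It is $O(\sigma^{m_j+1})$, so $m_j\le k-1$.

The listed quantities are defined by limits as $\sigma\to0+$ involving the ordered eigenvalues and their projectors. Hence they are semialgebraic. Also $c_j=l_j(0)$ is an eigenvalue of $A$, and $b_j=r\,l_j'(0)$.

Let $\Pi$ be the spectral projector of $A$ at $c$, so $\Pi=\sum_{c_j=c}\pi_j^\infty$. For $c_j=c$, differentiate $(A+\sigma B(\omega)-l_j)p_j=0$ at $\sigma=0$ and multiply by $\Pi$. This gives $\Pi B(\eta)\pi_j^\infty=b_j\pi_j^\infty$. Thus these $b_j$ are exactly the eigenvalues of $\Pi B(\eta)$ on $\ker(A-c)$. If $v\cdot\eta$ is such an eigenvalue on a set of positive measure, it is one for all $\eta$, since the condition is polynomial. There are at most $\dim\ker(A-c)$ such $v$. \qed

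\subsection{Algebraic functions on annuli}

The {\it ratio} of $\{a<|\xi|<b\}$ is $b/a$.

\begin{lemma}\label{lem:monomial}
Let $\psi\not\equiv0$ be holomorphic on an annulus centered at $0$, and satisfy a nontrivial polynomial equation $\sum c_{\alpha\beta}\psi^\alpha\xi^\beta=0$ of degree at most $d$. With $C=C(d)$, at most $C$ circles cut the annulus into annuli of two kinds. Those of the first kind have ratio at most $C$. On each of the others there are $\gamma>0$ and an integer $|\nu|\le d$ with
$C^{-1}\gamma|\xi|^\nu\le|\psi|\le C\gamma|\xi|^\nu$.
\end{lemma}

{\bf Proof.} In this proof ``bounded'' means in terms of $d$. Dividing by a power of $\psi$, we may assume that some $c_{0\beta}\ne0$. At each point the largest term of the equation is then nonzero, and some other term is at least $(d+1)^{-2}$ times as large. Put $s=\ln|\xi|$.

If the two terms have the same $\alpha$, then $s$ lies in one of boundedly many intervals of bounded length. Remove these intervals. Otherwise $\psi\ne0$ and $\big|\ln|\psi|-l(s)\big|\le C_0$, where $l$ belongs to a fixed list of boundedly many affine functions. Their slopes have the form $(\beta'-\beta)/(\alpha-\alpha')$, so distinct slopes differ by at least $d^{-2}$. Remove also the intervals, again of bounded length, where two functions of the list with distinct slopes are within $2C_0$ of each other.

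On a remaining annulus, the closed sets where $\ln|\psi|$ is within $C_0$ of some $l$ with a given slope are disjoint and cover the annulus. By connectedness only one slope $\theta$ occurs. The range of $\ln|\psi|-\theta s$ is connected, and is covered by boundedly many intervals of length $2C_0$. So it has bounded length. The mean of $\ln|\psi|$ on circles is $\nu s+{\rm const}$, where the integer $\nu$ is the winding number of $\psi$. Either $\theta=\nu$, which is the conclusion, or $|\theta-\nu|\ge1/d$ and the ratio is bounded. \qed

{\bf Proof of Proposition \ref{prop:annuli}.} Cut $\CC\setminus0$ along the circles through the zeros of the discriminant, and apply Lemma \ref{lem:reflect}. Let $\psi$ be $\xi^2\lambda_j''$ or an entry of $\pi_j$. Then $\psi=P_1(\lambda_j,\xi)/P_2(\lambda_j,\xi)$, with polynomials of degree bounded in terms of $k$, and $P_2$ a power of $\partial_\lambda P$. For $\xi^2\lambda_j''$ this follows by implicit differentiation. For $\pi_j$ it follows from $\prod_{i\ne j}(\lambda-\lambda_i)=(P(\lambda,\xi)-P(\lambda_j,\xi))/(\lambda-\lambda_j)$. The product
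$$
\prod_i\big(P_2(\lambda_i,\xi)\,\psi-P_1(\lambda_i,\xi)\big)
$$
is symmetric in the roots, so it is a polynomial in $(\psi,\xi)$ of bounded degree. Its leading coefficient is, up to sign, a power of the discriminant. Hence Lemma \ref{lem:monomial} applies to each such $\psi$ that is not identically zero.

Make all the resulting cuts, and discard the annuli of ratio at most a large constant $C(k)$. On the others, each entry of $\pi_j$ has modulus comparable to a function of $|\xi|$. It is at most $M$ on the real axis, so $\|\pi_j\|\le C$.

Now take $\psi=\xi^2\lambda_j''$. If $\psi\equiv0$, then (T) holds. Otherwise $|\psi|$ is comparable to $\gamma|\xi|^\nu$. The constant Laurent coefficient of $\psi$ vanishes, because $\lambda_j$ is single valued. If $\nu$ were zero, \eqref{eq:laurent} would give $C^{-1}\gamma\le C\gamma\,(a/|\xi|+|\xi|/b)$ for $2a\le|\xi|\le b/2$. This is impossible on an annulus of large ratio, so $\nu\ne0$. Cut once more, along $\gamma|\xi|^\nu=1$. On one side (T) holds, and on the other (D).

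The total number of cuts is bounded. An $N$ in no block lies in a discarded annulus or within a factor $16$ of a cut, so there are boundedly many such $N$. \qed

\end{document}
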